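\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{The Heisenberg antiferromagnet on a triangular lattice:\\
the vortex gas beyond the harmonic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the $Z_2$ vortices of the $SO(3)$ sigma model that describes the classical triangular Heisenberg antiferromagnet, with a square-lattice cutoff. Wintel, Everts and Apel obtained a Coulomb gas by treating the spinwaves around two vortices harmonically and extrapolating to $N$ vortices. We show that their Gaussian integral can diverge for $N\ge4$, and we prove a Coulomb gas description that holds for every $N$ and includes all spinwave interactions. At temperature $t$, in a region of size $\ell$ with $t\ln\ell$ small, the exact weight of each even vortex configuration lies between the weights of two dilute Coulomb gases. Their temperatures are $t[1+O((t\ln\ell)^{1/5})]$, and both fugacities are exponentially small in $1/t$. The bounds are uniform in the number and positions of the vortices and in the size of the system.
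\end{abstract}

Frustration changes the topology of the order parameter of an antiferromagnet. In the Heisenberg antiferromagnet on a triangular lattice (HAFT), the local $120^\circ$ pattern defines a frame in spin space. Long wavelengths are therefore described by a nonlinear sigma (nl$\sigma$) model with target $SO(3)$ \cite{dr}, which has $Z_2$ vortices \cite{km}. In the Villain form of the XY model, the vortices separate exactly from the spinwaves and form a Coulomb gas \cite{jkkn}. No such separation is available for $SO(3)$. Wintel, Everts and Apel \cite{wea} integrated out the harmonic spinwaves around two vortices and found a logarithmic interaction. They reached a Coulomb gas by assuming that this extends to $N$ vortices. Later work approached the problem by simulation, phenomenology and the renormalization group \cite{caf,kyo,hs}. It is expected that the logarithm weakens on scales approaching the spinwave correlation length $\xi_{SW}$, where $\ln\xi_{SW}\propto1/t$ \cite{pop}. The closest rigorous results are of two kinds. At zero temperature, the energy of finitely many point singularities has been analysed for general targets \cite{mrv}. At positive temperature, correlations have recently been proved to decay exponentially in the $O(n)$ models with $n\ge3$ \cite{oai,dhy}, and faster than any power in the $RP^2$ and $RP^3$ models \cite{osh}. These theorems do not give the statistical weight of a vortex configuration.

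In this letter we bound that weight from both sides, with the sharp coefficient of the logarithm, on all scales up to a small power of $\xi_{SW}$. Two problems have to be solved. (i) The vortices carry no sign, and the stationary points with signed vortices can be unstable. Which function of the positions takes the place of their energy, and how is it related to a Coulomb gas? (ii) The anharmonic spinwaves cannot be integrated out, and their total energy may far exceed that of the vortices. How can one show that they leave the cost of the vortices almost unchanged?

We work with the nl$\sigma$ model of \cite{wea}, regularized on a periodic $L\times L$ square lattice of unit spacing, with $L$ even. Each site carries a right-handed orthonormal frame $(n_1,n_2,n_3)$. The weight relative to Haar measure is $e^{\mathcal S}$, where
\begin{equation}
\mathcal S=-\frac{D(\Phi)}{4t},\qquad D(\Phi)=\sum_{b}|\nabla_b\Phi|^2,\qquad
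\Phi=\frac{(n_1,n_2,\sqrt\alpha\,n_3)}{\sqrt{1+\alpha}}\in\mathbb R^9 .
\label{action}
\end{equation}
The sum runs over bonds, and $0\le\alpha\le1$. The HAFT corresponds to $\alpha=0$ and $t=2k_BT/(\sqrt3JS^2)$, while $\alpha=1$ is the $RP^3$ model. The field $\Phi$ takes values in a compact submanifold $V\cong SO(3)$. If two frames differ by a rotation through $\vartheta$ about the axis $u$, then
\begin{equation}
|\Phi-\Phi'|^2=2(1-\cos\vartheta)\,\kappa,\qquad
\kappa=1+\frac{1-\alpha}{1+\alpha}(u\cdot n_3)^2\ge1 .
\label{kappa}
\end{equation}
Hence every noncontractible loop in $V$ has length at least $2\pi$.

As in \cite{km}, we join neighbouring frames by the smallest rotation, which is almost surely unique. A plaquette carries a vortex if the resulting loop is noncontractible. If the frames are represented by unit quaternions $g_x\in S^3$, this means that the product of $\operatorname{sgn}(g_x\cdot g_y)$ around the plaquette is $-1$.

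Let $\ell\ge2$ be an integer, let $L\ge30\ell$, and write $B_\nu=[-\nu\ell,\nu\ell]^2$. Let $X$ be any set of $N$ plaquette centres in $B_1$, with $N$ even. We denote by $p(X)$ the probability that the vortices in $B_{10}$ are exactly those at $X$. Nothing is prescribed outside $B_{10}$. The ratio $p(X)/p(\emptyset)$ is the exact weight of the $N$-vortex sector.

Pair the two closest points of $X$, remove them, and repeat, breaking ties arbitrarily. Let $r_1\le\dots\le r_{N/2}$ be the lengths of the pairs, and put
\begin{equation}
\cM=\sum_{i=1}^{N/2}\ln\Big(1+\frac{r_i}{a}\Big),\qquad \tau=t\ln\ell .
\end{equation}
We shall prove the following. \emph{There are constants $a\ge1$, $C$ and $\tau_0>0$, independent of $\alpha,t,\ell,L$ and $X$, such that for $\tau\le\tau_0$ one has $p(\emptyset)\ge\frac12$ and, for $N\ge2$,}
\begin{equation}
(1-C\tau^{1/5})\Big(\pi\cM+\frac N{32}\Big)\;\le\;-t\ln p(X)\;\le\;(1+C\tau)\,\pi\cM+CN .
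\label{main}
\end{equation}
Below, $C$ and $c$ denote positive constants of this kind, whose values may change, and $\tau_0$ is taken as small as needed. We write $\ln_+=\max(\ln,0)$.

Let us first see why the expansion around stationary points cannot simply be completed. For $\alpha=0$, the continuum solutions of \cite{wea} are rotations about a fixed in-plane axis through the angle $\Psi_N=\sum_js_j\arg(x-x_j)$, with $s_j=\pm1$ and $\sum_js_j=0$. The part of their fluctuation operator that couples to the vortices has the quadratic form
\[
\int d^2x\,\Big\{|\nabla\varepsilon_2|^2-\varepsilon_2^2|\nabla\Psi_N|^2+2|\nabla\varepsilon_3-\varepsilon_2\nabla\Psi_N|^2\Big\}.
\]
Fix $N\ge4$, and let two vortices of equal sign be much closer to each other than to the rest. In complex notation, $y+i\Psi_N=\sum_js_j\ln(x-x_j)$ maps an annulus around these two conformally onto a long cylinder of circumference $4\pi$. The form is conformally invariant. For $\varepsilon_2=\chi(y)\cos(\Psi_N/2)$ and $\varepsilon_3=2\chi(y)\sin(\Psi_N/2)$ it equals $2\pi\int(9\chi'^2-\frac34\chi^2)\,dy$. This is negative for a suitable compactly supported $\chi$ once the cylinder is longer than $2\pi\sqrt3$. The Gaussian integral then diverges.

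We replace the stationary points by a geometric construction, in the spirit of the lower bounds of Sandier and Jerrard \cite{sj}. For $d\ge0$, let $X_d$ be the set of points whose pair is longer than $d$. By the pairing rule, distinct points of $X_d$ are more than $d$ apart.

\emph{Let $d\ge0$, $K\ge4$ and $r_*=K(d+2)$. There is a family of pairwise disjoint circles in $B_2$, with centres $x\in X_d$ and radii $R\in I_x\subset[r_*/4,\infty)$, such that}
\begin{equation}
\sum_{x\in X_d}\int_{I_x}\frac{dR}{R}\;\ge\;2\sum_i\ln_+\frac{r_i}{r_*}-C_1|X_d|-\frac{4\pi N}{K},
\qquad C_1=49\ln72 .
\label{circles}
\end{equation}
\emph{Each circle encloses an odd number of points of $X$. Its distance from $X$ exceeds $1$, and its distance from $X_d$ exceeds $r_*/8$.}

To prove this, take for every $r>r_*$ and $x\in X_r$ the circle of radius $r/4$ about $x$. These circles lie in $B_2$, and their total measure $\sum_x\int dr/r$ is the first term on the right of (\ref{circles}). Call such a circle clean if no point $y\in X_d$ satisfies $r/8\le|y-x|\le2r$. A clean circle is more than $r/8$ away from $X_d$. If it encloses a point $y\ne x$ of $X_d$, then $y\notin X_r$. The partner of $y$ is therefore different from $x$ and lies within $9r/8$ of $x$, hence within $r/8$. Thus the circle encloses an odd number of points of $X_d$.

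Suppose two clean circles with $x\ne x'$ and $r\le r'$ meet. Then $(r'-r)/4\le|x-x'|\le(r'+r)/4$. Since $|x-x'|>r$, it follows that $r<r'/3$ and $r'/6\le|x-x'|\le r'/3$. This contradicts the cleanness of the circle about $x'$. So clean circles are disjoint.

To count the circles that are not clean, order $X_d$ as $y_1,y_2,\dots$, choosing each point as far as possible from its predecessors. Call this distance $\delta_j$, with $\delta_1=\infty$. The $\delta_j$ do not increase, so every point of $X_d$ is within $r/24$ of a point $y_j$ with $\delta_j>r/24$. If $r/8\le|y-x|\le2r$, the two points so assigned to $x$ and $y$ are distinct and at most $3r$ apart. The later of them satisfies $r/24<\delta_j\le3r$ and $|y_j-x|\le3r$. A given $y_j$ can play this role only for $\delta_j/3\le r<24\delta_j$, and at each $r$ for at most $49$ points of $X_r$. The measure lost is thus at most $C_1|X_d|$.

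Finally, discard the clean circles that come within distance $1$ of the segment joining a pair of length at most $d$. Fix such a pair. Each circle discarded on its account has an arc of length $2(d+2)$ in the disc of radius $2(d+2)$ about one fixed end of the pair. The circles are disjoint, so comparison of areas gives $\sum_x\int dR\le2\pi(d+2)$ for them. The measure lost is at most $8\pi/K$ per pair. The remaining circles separate no short pair, and the statement follows.

We can now compare $\cM$ with a Coulomb energy. For neutral signs $s_j=\pm1$ define
\begin{equation}
U_s=-\sum_{j<k}s_js_k\,W(|x_j-x_k|),\qquad
W(r)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\ln_+\frac{|r+ae^{i\varphi}|}{a}.
\label{coul}
\end{equation}
This is the energy of charges spread over circles of radius $a$. One has $W(0)=0$, $W(r)=\ln(r/a)$ for $r\ge2a$, and $W(r)\le\ln(1+r/a)$ for all $r$. For any fixed $a\ge1$,
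\begin{equation}
\cM-CN\;\le\;\min_sU_s\;\le\;\cM .
\label{match}
\end{equation}
For the upper bound, give each pair the signs $(+,-)$ or $(-,+)$ independently at random. The terms between different pairs average to zero, so the mean of $U_s$ is $\sum_iW(r_i)\le\cM$. For the lower bound, let $\phi=\sum_js_j\ln\max(|x-x_j|,a)$. Integration by parts and neutrality give $\int|\nabla\phi|^2=4\pi U_s$. Use the circles with $d=0$ and $K=4a$. The flux of $\nabla\phi$ through each is an odd multiple of $2\pi$, so $\oint|\nabla\phi|^2\ge2\pi/R$. By (\ref{circles}), $U_s\ge\sum_i\ln_+(r_i/8a)-CN\ge\cM-CN$.

Equation (\ref{match}) answers the first question. The unsigned quantity $\cM$ is the lowest Coulomb energy up to a bounded amount per vortex. Related matchings are used in the theory of the two-component plasma \cite{gp}.

We turn to the spinwaves. Our probabilistic input is the Gaussian domination bound of Fr\"ohlich, Simon and Spencer \cite{fss}. It holds for the action (\ref{action}) on an even torus with any compactly supported single-site measure. It states that, for all vectors $\zeta_b\in\mathbb R^9$,
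\begin{equation}
\Big\langle\exp\sum_b\frac{\zeta_b\cdot\nabla_b\Phi}{\sqrt{2t}}\Big\rangle\le\exp\frac12\sum_b|\zeta_b|^2 .
\label{gd}
\end{equation}
Let $q$ be a quadratic form with $0\le q\le D$ on all $\mathbb R^9$-valued lattice fields. Then $q=\nabla\Phi\cdot\mathsf A\nabla\Phi$, where $0\le\mathsf A\le1$ acts on the space of gradients. The trace $T(q)$ of $\mathsf A$ is the mean of $q$ in the free field with weight $e^{-D/2}$. Insert $\zeta=\sqrt{(1-\theta)\mathsf A}\,\gamma$ in (\ref{gd}), with $0<\theta<1$, and average over a standard Gaussian vector $\gamma$, as in \cite{hkz}. This gives
$\langle e^{(1-\theta)q/4t}\rangle\le\det[1-(1-\theta)\mathsf A]^{-1/2}\le e^{T(q)/2\theta}$, and therefore
\begin{equation}
\Prob(q\ge E)\le\exp\Big[-\frac{(1-\theta)E}{4t}+\frac{T(q)}{2\theta}\Big].
\label{tail}
\end{equation}
The free-field variance of $\Phi_x-\Phi_y$ is at most $C\ln(2+|x-y|)$, uniformly in $L$. The second-order term of (\ref{gd}) thus yields
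\begin{equation}
\langle|\Phi_x-\Phi_y|^2\rangle\le C\tau\qquad(x,y\in B_{10}).
\label{ir}
\end{equation}
Let $\cG$ be the event that the rotation angle on every bond of $B_{10}$ is less than $\pi/8$. Applying (\ref{tail}) to single bonds gives $\Prob(\cG)\ge1-C\ell^2e^{-c/t}\ge\frac12$. There are no vortices in $B_{10}$ on $\cG$, so $p(\emptyset)\ge\frac12$.

For the first inequality in (\ref{main}) we seek a form $q\le D$ that retains the energy of the vortices but has a small trace. We obtain it by smoothing the field on a position-dependent scale, a device familiar from harmonic maps \cite{su}. The scale must depend on the configuration, since a thin wall can carry a $2\pi$ rotation. Put
\[
\eps=\tau^{1/5},\qquad H=\pi\cM+N/32 .
\]
Cut each plaquette along a diagonal and interpolate $\Phi$ linearly on the triangles. Then $\int|\nabla\Phi|^2=D$.

Consider the squares $Q$ of the standard dyadic grid that meet $B_2$ and have side $1\le h_Q\le\ell$. There are at most $C\ell^2$ of them. Let $Q^*\subset B_4$ be the concentric square of side $3h_Q$, and define the quadratic form
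\[
v(Q)=h_Q^{-2}\min_{\Phi_*\in\mathbb R^9}\int_{Q^*}|\Phi-\Phi_*|^2 .
\]
Its free-field mean is at most $C\ln\ell$. Call $Q$ rough if $v(Q)>\eps$.

Rough squares are rare. The argument is a probabilistic version of the weak-type oscillation estimate of Rochberg and Semmes \cite{rs}. Call a family of squares sparse if its members contain pairwise disjoint subsets $E_Q$ of area at least $h_Q^2/2$. The planar Sobolev--Poincar\'e inequality gives $v(Q)\le Ch_Q^{-2}(\int_{Q^*}|\nabla\Phi|)^2$. Let $M$ be the Hardy--Littlewood maximal function of $|\nabla\Phi|1_{B_4}$. For a sparse family, the $L^2$ maximal theorem then gives
\[
\sum_Qv(Q)\le C\sum_Q\int_{E_Q}M^2\le C_2D .
\]
The rough squares form a forest under inclusion. In a forest there are fewer nodes with several children than leaves, so at least half of the rough squares have at most one child. Removing that child from each shows that these form a sparse family. If there are at least $2k$ rough squares, some sparse family of $k$ squares therefore has $\sum v(Q)\ge k\eps$. Apply (\ref{tail}) with $\theta=\frac12$ to $\sum v(Q)/C_2$, and sum over the families. Since $\ln\ell=\eps^5/t$,
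\begin{equation}
\Prob(\text{at least $2k$ rough squares})\le(C\ell^2)^k\,e^{-k\eps/(8C_2t)+Ck\ln\ell}\le e^{-k\eps/(16C_2t)} .
\label{rough}
\end{equation}
We choose $k=\lceil16C_2H/\eps\rceil$. Then $k\le CH/\eps$, and the probability (\ref{rough}) is at most $e^{-H/t}$.

Now fix a family $\cR$ of fewer than $2k$ squares, and set
\[
\Lambda(x)=\min\Big\{\ell,\ \min_{Q\in\cR}\,[h_Q+\dist(x,Q)]\Big\},\qquad
\rho(x)=\max\{\eps\Lambda(x)-1,\,0\},
\]
\[
\Phi^\rho(x)=\frac1\pi\int_{|y|\le1}\Phi\big(x+\rho(x)y\big)\,d^2y .
\]
The function $\rho$ is $\eps$-Lipschitz. For fixed $y$, the map $x\mapsto x+\rho(x)y$ is therefore bi-Lipschitz, with derivative of norm at most $1+\eps$ and Jacobian at least $1-\eps$. By the chain rule, Jensen's inequality and a change of variables,
\begin{equation}
q_\cR:=\frac{1-\eps}{(1+\eps)^2}\int_{B_2}|\nabla\Phi^\rho|^2\;\le\;D .
\label{form}
\end{equation}
The average of $|\nabla\Phi|$ over a disc of radius $\rho$ is at most $C\min(1,1/\rho)\sqrt D$, because $|\nabla\Phi|^2\le D$ on every triangle. Since $1+\rho\ge\eps\Lambda$, we get $|\nabla\Phi^\rho(x)|^2\le CD/(\eps\Lambda(x))^2$ for every field. As $\nabla\Phi^\rho(x)$ consists of $18$ linear functionals of $\Phi$, its free-field mean square is at most $C/(\eps\Lambda(x))^2$. Each square of $\cR$ contributes at most $C\ln\ell$ to $\int_{B_2}\Lambda^{-2}$. Hence
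\begin{equation}
T(q_\cR)\le C\eps^{-2}k\ln\ell .
\label{trace}
\end{equation}

The central step is deterministic. \emph{The constant $a$ can be chosen so that the following holds. If the vortex set in $B_{10}$ is $X$, and $\cR$ is the set of all rough squares, then}
\begin{equation}
\int_{B_2}|\nabla\Phi^\rho|^2\ge(1-C\eps)\,4H .
\label{energy}
\end{equation}

We use two facts about $V$, whose constants are uniform in $\alpha$ by compactness. First, the nearest-point projection $\Pi$ is smooth near $V$, and its derivative has norm at most $1+C\dist(\cdot,V)$. Second, a convex combination $\bar\Phi=\sum_y\mu_y\Phi_y$ of points of $V$ satisfies
\begin{equation}
\dist(\bar\Phi,V)\le C\sum_y\mu_y|\Phi_y-\Phi_*|^2\qquad\text{for every }\Phi_*\in\mathbb R^9 .
\label{convex}
\end{equation}
Indeed, let $P\in V$ be nearest to $\bar\Phi$. The vector $\bar\Phi-P$ is normal to $V$, and the normal component of $\Phi_y-P$ is at most $C|\Phi_y-P|^2$. Moreover,
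$\sum\mu_y|\Phi_y-P|^2\le2\sum\mu_y|\Phi_y-\bar\Phi|^2\le2\sum\mu_y|\Phi_y-\Phi_*|^2$.

We first construct a $V$-valued field $\Theta_0$ on $B_{10}$ outside the vortex plaquettes. Call a triangle flat if $|\nabla\Phi|\le c_0$ on it, where $c_0$ is a small constant. On flat triangles put $\Theta_0=\Pi(\Phi)$. Along their bonds this path is homotopic to the smallest rotation. On all other bonds use the smallest rotation itself. What remains of a vortex-free plaquette is a triangle or a square whose boundary is mapped to a contractible loop with bounded Lipschitz constant. Such loops have fillings with a uniformly bounded Lipschitz constant, since by the Arzel\`a--Ascoli theorem each is uniformly close to one of finitely many of them. We use these fillings. There $|\nabla\Phi|>c_0$, so $|\nabla\Theta_0|\le C|\nabla\Phi|^2$. On flat triangles we use (\ref{convex}) and the bound on the derivative of $\Pi$. In both cases
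\[
|\nabla\Theta_0|\le|\nabla\Phi|+C|\nabla\Phi|^2 .
\]
If a circle avoids the vortex plaquettes and encloses an odd number of them, its image under $\Theta_0$ is noncontractible.

Next let $\Omega=\{x\in B_2:\eps\Lambda(x)\ge1\}$. The function $\rho$ vanishes on the rest of $B_2$. Take $x\in\Omega$ and $0\le\sigma\le\rho(x)$. Choose a dyadic square $Q\ni x$ with $\max(1,\sigma)\le h_Q<2\max(1,\sigma)$. Then $h_Q<2\eps\Lambda(x)\le\Lambda(x)$, so $Q$ is not rough. The average of $\Phi$ over the disc of radius $\sigma$ about $x$ is a convex combination of the lattice values in $Q^*$, with weights at most $C/h_Q^2$. For piecewise linear fields, $\sum_{y\in Q^*}|\Phi_y-\Phi_*|^2\le C\int_{Q^*}|\Phi-\Phi_*|^2$. By (\ref{convex}), this average is within $C\eps$ of $V$. For $\sigma=0$ the square $Q$ is a plaquette, and $v(Q)\le\eps$ forces all triangles in $Q^*$ to be flat. In particular $\Theta_0=\Pi(\Phi)$ on $\Omega$, and $\Omega$ meets no vortex plaquette.

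Define $\Theta=\Pi(\Phi^\rho)$ on $\Omega$ and $\Theta=\Theta_0$ elsewhere in $B_2$. The two definitions agree where $\rho=0$. Replacing $\rho$ by $\lambda\rho$, $0\le\lambda\le1$, gives a homotopy from $\Theta_0$ to $\Theta$. Almost everywhere,
\[
|\nabla\Theta|\le(1+C\eps)|\nabla\Phi^\rho|+C|\nabla\Phi^\rho|^2 .
\]
The image under $\Theta$ of each circle in (\ref{circles}) is noncontractible, so its length is at least $2\pi$. With $\mathcal E=\oint|\nabla\Phi^\rho|^2$, the Cauchy--Schwarz inequality gives, for almost every such circle,
\[
2\pi\le(1+C\eps)\sqrt{2\pi R\,\mathcal E}+C\mathcal E .
\]
Either $\mathcal E\ge2\pi/R$, or the last term is at most $C/R$. In both cases
\[
\mathcal E\ge(1-C\eps)\frac{2\pi}{R}-\frac{C}{R^2}.
\]

The vortex plaquettes are disjoint from the circles, and $\Phi^\rho=\Phi$ on them. Each has a bond with rotation angle at least $\pi/2$. By (\ref{kappa}), it contributes at least $1$ to $\int|\nabla\Phi^\rho|^2$. We integrate over the circles with $K=160$, for which $8\pi^2/K<\frac12$, and add these contributions. For every $d\ge0$ we obtain
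\begin{equation}
\int_{B_2}|\nabla\Phi^\rho|^2\ge(1-C\eps)F(d),\qquad
F(d)=4\pi\sum_i\ln_+\frac{r_i}{160(d+2)}-C_3|X_d|+\frac N2 ,
\label{Fd}
\end{equation}
where $C_3\ge1$ does not depend on $d$.

The negative term is removed by combining two values of $d$. Put $\lambda=1/(8C_3)$, and fix $d\ge320$ so that $2\pi\lambda\ln(d/320)\ge C_3$. Let $a_0=160(d+2)$ and $\Sigma=4\pi\sum_i\ln_+(r_i/a_0)$. Then
\[
F(d)=\Sigma-C_3|X_d|+\frac N2,\qquad
F(0)\ge\Sigma+2\pi|X_d|\ln\frac d{320}-C_3N ,
\]
so $\lambda F(0)+(1-\lambda)F(d)\ge\Sigma+N/4$. We now fix $a=60a_0$. Since $\ln(1+r/a)\le\ln_+(r/a_0)+1/60$, we have $\Sigma+N/4\ge4\pi\cM+N/8=4H$. This proves (\ref{energy}).

Thus a configuration with vortex set $X$ either has at least $2k$ rough squares, or satisfies $q_\cR\ge(1-C\eps)4H$ for one of at most $(C\ell^2)^{2k}$ fixed families $\cR$. By (\ref{rough}), (\ref{trace}) and (\ref{tail}) with $\theta=\eps$,
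\[
p(X)\le e^{-H/t}+(C\ell^2)^{2k}\exp\Big[-\frac{(1-C\eps)H}{t}+C\eps^{-3}k\ln\ell\Big].
\]
Here $\eps^{-3}k\ln\ell\le C\eps^{-4}H\ln\ell=C\eps H/t$. The remaining factors are absorbed in the same error, because $H\ge1/16$ and $t\le C\eps$. The first inequality in (\ref{main}) follows. The spinwaves can therefore remove only a small fraction of the cost of the vortices, which is the harder half of the second problem.

For the other half we create the vortices in a thermal configuration. Let the $i$th pair have ends $y,y'$ and midpoint $o$. Multiply the principal branch of $\arg[(x-y)/(x-y')]$ by a fixed smooth function of $|x-o|/r_i$ that equals $1$ up to $1$ and vanishes beyond $2$. The result $\psi^{(i)}$ is smooth modulo $2\pi$ away from $y,y'$ and vanishes outside $B_7$. If $\Delta_i(x)$ is the distance to the nearer end, then $|\nabla\psi^{(i)}|\le C/\Delta_i$, and the gradient vanishes for $\Delta_i>3r_i$.

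Let $\psi^{(i)}_b$ be the integral of $\nabla\psi^{(i)}$ along the bond $b$. Then $\sum_b(\psi_b^{(i)})^2\le4\pi\ln r_i+C$. Indeed, within $r_i/2$ of either end the gradient is that of a single vortex up to $O(1/r_i)$. Passing from the integral to the bond sum costs $O(\Delta_i^{-3})$ per bond, which is summable, and the remaining region contributes $O(1)$. Averaging over independent signs shows that some choice of $\Psi=\sum_i\pm\psi^{(i)}$ satisfies
\begin{equation}
\sum_b\Psi_b^2\le4\pi\sum_i\ln r_i+CN\le4\pi\cM+CN .
\label{trial}
\end{equation}

The pairs with $h\le\Delta_i(x)<2h$ that contribute to $\nabla\Psi(x)$ have $r_i\ge h/3$. Their ends are at least $h/3$ apart, so there are at most $C$ of them. Summing over dyadic $h$ gives $|\nabla\Psi(x)|\le C/\dist(x,X)$. Hence at most $CN$ bonds have $|\Psi_b|>\pi/8$. We call these bonds large.

Choose real values $\Psi(x)$ at the sites, equal to zero outside $B_7$. For $b=(x,y)$ put $\eta_b=\exp\frac i2[\Psi(y)-\Psi(x)-\Psi_b]=\pm1$. The product of the $\eta_b$ around a plaquette is $-1$ exactly at $X$. Let $\cG'$ be the event that the frames in $B_{10}$ have representatives $g_x\in S^3$ for which the angle between $g_x$ and $\eta_bg_y$ is at most $\pi/8$ on every bond that is not large.

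Let $x_0$ be a corner of $B_{10}$. Rotate each frame through $\Psi(x)$, or each through $-\Psi(x)$, about the axis $u=n_1(x_0)$. Both maps fix the frame at $x_0$, so they preserve the product Haar measure. On $\cG$, neighbouring representatives can be chosen within an angle $\pi/16$ of each other, so both maps send $\cG$ into $\cG'$. If $D_\pm$ are the changes of $D$, then $\Prob(\cG')\ge\langle1_\cG\,e^{-D_\pm/4t}\rangle$. The terms odd in $\Psi$ cancel in the mean of $D_+$ and $D_-$, as in proofs of the Mermin--Wagner theorem \cite{pf}:
\[
\frac{D_++D_-}{2}=\sum_{b=(x,y)}2(1-\cos\Psi_b)\,\Phi_x^\perp\cdot\Phi_y^\perp
\le\sum_{b=(x,y)}\Psi_b^2\,\frac{\kappa_x+\kappa_y}{2}.
\]
Here $\perp$ denotes the components perpendicular to $u$, and $\kappa_x=|\Phi_x^\perp|^2$ is given by (\ref{kappa}). We have $0\le\kappa_x-1\le|n_1(x)-n_1(x_0)|^2$, whose mean is at most $C\tau$ by (\ref{ir}). Average the two bounds on $\Prob(\cG')$ and apply Jensen's inequality conditionally on $\cG$. Since $\Prob(\cG)\ge\frac12$,
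\begin{equation}
\Prob(\cG')\ge\frac12\exp\Big[-\frac{1+C\tau}{4t}\sum_b\Psi_b^2\Big].
\label{twist}
\end{equation}

It remains to adjust the large bonds. Divide the lattice into even and odd sites. Let $Y_0$ be the set of odd endpoints of large bonds, and let $Y_1$ be the set of their neighbours. Together they contain at most $CN$ sites, all in $B_9$. Starting from a configuration in $\cG'$, move the vectors $g_y$, $y\in Y_1$, one after another, each by an angle at most $\pi/8$. For every adjacent $x\in Y_0$, require the new $g_y$ to have distance at least $c$ from the linear span of the previously moved neighbours of $x$. This excludes neighbourhoods of at most four proper subspaces of $\mathbb R^4$. For small $c$, at least half of the allowed cap remains.

The four neighbours of each $x\in Y_0$ now form a basis of $\mathbb R^4$ with determinant at least $c^3$ in absolute value. The set of $g_x$ with $\eta_b\,g_x\cdot g_y>0$ on all four bonds therefore has measure bounded below, and we choose $g_x$ in it. Every bond of $B_{10}$ then has $\operatorname{sgn}(g_x\cdot g_y)=\eta_b$, so the vortex set is exactly $X$. The choices made on $Y_0\cup Y_1$ have Haar measure at least $e^{-CN}$. Given the frames elsewhere, the Gibbs density on these sites is at least $e^{-CN/t}$, because the bond energies are bounded. Hence $p(X)\ge e^{-CN/t}\Prob(\cG')$. With (\ref{trial}) and (\ref{twist}), this proves the second inequality in (\ref{main}) and completes the solution of the second problem.

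The Coulomb gas representation now follows. In the neutral gas (\ref{coul}) with temperature $t$ and pair fugacity $z$, the set $X$ has the weight
\[
\cZ(X;t,z)=z^{N/2}\sum_{s:\ \sum s_j=0}e^{-\pi U_s/t}.
\]
There are at most $2^N$ terms. Combining (\ref{main}), (\ref{match}) and $\frac12\le p(\emptyset)\le1$, we find \emph{for $\tau\le\tau_0$ and every even set $X\subset B_1$}
\begin{equation}
\cZ\Big(X;\frac{t}{1+C\tau},\,e^{-C/t}\Big)\;\le\;\frac{p(X)}{p(\emptyset)}\;\le\;
\cZ\Big(X;\frac{t}{1-C\tau^{1/5}},\,e^{-1/(32t)}\Big).
\label{final}
\end{equation}
Summing over $X$ places the vortex partition function between two Coulomb gas partition functions.

Equations (\ref{main}) and (\ref{final}) are the result of this letter, and we close with what they imply for the HAFT. For two vortices at distance $r$,
\[
-t\ln p=\pi\ln r\,[1+O(\tau^{1/5})]+O(1).
\]
The coefficient $\pi/t$ of \cite{wea} is thus asymptotically exact when $r\to\infty$ and $t\ln r\to0$, with all anharmonic terms included. For $N>2$, no assumption about the interaction between pairs is needed, although individual stationary points are unstable. The bounds may also be summed over additional vortices. Since $(1+e^{-1/(64t)})^{4\ell^2}\le2$, the probability that the vortices of $B_{10}$ form an even subset of $B_1$ containing a pair longer than $r$ is at most $2(1+r/a)^{-(1-C\tau^{1/5})\pi/t}$.

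Some questions remain outside these bounds. They concern the nl$\sigma$ model with a square-lattice cutoff, and we have not derived that model from the microscopic triangular Hamiltonian. We have not optimized the constants, and the value of $a$ produced by the proof is very large. The fugacity is bracketed rather than computed, and the one-loop shift of order $t^0$ in the coefficient of the logarithm is not resolved. Finally, the condition $\ell\le e^{\tau_0/t}$ confines the description to lengths below $\xi_{SW}$. It is therefore compatible with the rapid decay of correlations at larger distances \cite{osh}, and it does not imply a Kosterlitz--Thouless transition.

\end{document}
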